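\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,paralist,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\wS}{\widetilde{\sS}}
\newcommand{\wG}{\widetilde{\Gamma}}

\title[The surface model for modules over a gentle algebra]{A short proof of the surface model for modules over a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baur and Coelho Sim\~oes identified gentle algebras with the algebras of partial triangulations of marked surfaces, and described their strings, bands and irreducible morphisms by curves. We give a short proof of both results. Strings are the paths in a directed graph, and the geometric model is path lifting for a covering of this graph. The argument does not depend on the shapes of the tiles. The Auslander--Reiten sequences that it needs are derived by elementary linear algebra.
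\end{abstract}

\maketitle

\section*{Introduction}

Gentle algebras were introduced in~\cite{AS}. Their indecomposable modules are classified by strings and bands~\cite{BR}, and much of their representation theory can be drawn on surfaces; see~\cite{Survey} for a survey.

This connection first appeared in cluster theory. A triangulation of an unpunctured surface has a gentle Jacobian algebra~\cite{ABCP,LF}, whose strings are curves and whose irreducible morphisms between string modules move an endpoint along the boundary~\cite{CCS,BZ}. Baur and Coelho Sim\~oes~\cite{BCS} extended this picture to all gentle algebras by allowing partial triangulations. The purpose of this article is to give a simpler proof of their two main theorems.

\begin{thm}[Theorem~\ref{thm:tiling} and Proposition~\ref{prop:cluster}]\label{thmA}
Up to isomorphism, the following classes of finite dimensional algebras coincide:
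\begin{compactenum}
\item gentle algebras;
\item tiling algebras;
\item endomorphism algebras of partial cluster-tilting objects in the generalised cluster categories of unpunctured marked surfaces.
\end{compactenum}
\end{thm}

\begin{thm}[Theorem~\ref{thm:strings}, Proposition~\ref{prop:bands} and Theorem~\ref{thm:pivots}]\label{thmB}
For every tiling $(\sS,M,\sP)$, with tiling algebra $A_\sP$, recording crossings with $\sP$ gives bijections:
\begin{compactenum}
\item from equivalence classes of non-trivial permissible arcs to non-zero strings;
\item from homotopy classes of permissible closed curves with at least two crossings to powers of bands, up to cyclic permutation;
\item from the pivot elementary moves of a class $[\gamma]$ with non-trivial result to the irreducible morphisms starting at its string module.
\end{compactenum}
\end{thm}

Curves are oriented, and reversing a curve inverts its string. Irreducible morphisms are counted as arrows of the Auslander--Reiten quiver.

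In~\cite{BCS}, tiling algebras are shown to be gentle by comparison with Jacobian algebras, and the converse is deduced from~\cite{OPS}. The model is then built for three types of tile, which are treated separately, and the Auslander--Reiten sequences are taken from~\cite{BR}. Later work includes a construction of the surface from the blossoming quiver~\cite{PPP}, a model by zigzag curves~\cite{Chang}, and extensions to skew-gentle algebras~\cite{HZZ} and to string algebras~\cite{BCS2}. Both extensions again prescribe the tiles and quote the Auslander--Reiten theory.

Our proof has three ingredients. First, a gentle algebra and a tiling are described by the same data, a set with an involution and a partition into chains. Theorem~\ref{thmA} follows by gluing a single disc. Second, strings are the paths in a directed graph $\Gamma$ on this set, and the universal cover of the surface provides a covering of $\Gamma$. Parts (1) and (2) of Theorem~\ref{thmB} become path lifting, with no tile types or winding numbers. In particular the restriction on tiles in~\cite{BCS} can be dropped. Third, adding a hook and removing a cohook are one operation: making the first basis vector of a string module divisible by an arrow, which may be zero. This reduces the almost split property to the extension of a linear form.

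As a result, Theorem~\ref{thmB} and the equivalence of (1) and (2) in Theorem~\ref{thmA} use only textbook facts about surfaces and almost split morphisms. For (3) in Theorem~\ref{thmA} we use, as does~\cite{BCS}, the known description of the cluster-tilting objects of a surface.

Several of the devices are borrowed. Our fan systems are a form of the gluing data of~\cite{BD}, the ribbon graphs of~\cite{Schroll,OPS} and the marked maps of~\cite{HWY}, and our disc is a variant of the ribbon surface of~\cite{OPS}. The graph $\Gamma$ encodes the sign functions of~\cite{BR}; for automata recognising strings, see~\cite{Rees}. Universal covers are familiar from models on the annulus, such as~\cite{BM}, and the preferred representative $\gamma_{s,t}$ of an arc is from~\cite{BCS}. In Section~\ref{sec:AR}, the grading comes from covering theory~\cite{Gabriel} and the subspaces $R_i$ from the method of functorial filtrations~\cite{GP,Ringel}.

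Section~\ref{sec:gentle} contains the algebra; a reader willing to quote~\cite{BR} needs only the definitions and the statement of Proposition~\ref{prop:AR} from its second half. Theorem~\ref{thmA} is proved in Section~\ref{sec:tiling} and Theorem~\ref{thmB} in Section~\ref{sec:model}.

\section{Gentle algebras: fans, strings and morphisms}\label{sec:gentle}

We work over an algebraically closed field $\kk$, compose arrows from left to right, and use finite dimensional right modules. A finite dimensional algebra $\kk Q/I$ is \emph{gentle} if:
\begin{compactitem}
\item at most two arrows start, and at most two end, at each vertex;
\item $I$ is generated by paths of length two;
\item for each arrow $a$, at most one path $ab$ of length two lies in $I$ and at most one does not, and the same holds for the paths $ba$.
\end{compactitem}

\subsection{Fan systems and strings}

\begin{definition}
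A \emph{fan system} is a set $H$ with a fixed-point-free involution $h\mapsto\bar h$ and a partition into finite totally ordered sets, called \emph{fans}. Its quiver has the pairs $[h]=\{h,\bar h\}$ as vertices. Whenever $k$ is the successor of $h$ in a fan, it has an arrow $[h]\to[k]$, said to \emph{leave} $h$ and \emph{arrive at} $k$. Write $\alpha_h$ for the arrow arriving at $h$ and $\beta_h$ for the arrow leaving $h$, a missing arrow being $0$. The algebra $A(H)$ is given by this quiver and the relations
\begin{equation}\label{eq:rel}
\alpha_h\beta_{\bar h}=0\qquad(h\in H).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:fans}
\begin{compactenum}
\item The gentle algebras are the algebras $A(H)$ with $H$ finite.
\item Let $H$ be finite and let $K\subseteq H$ be stable under the involution, with the induced fans. Then $A(K)\cong eA(H)e$, where $e$ is the sum of the idempotents at the vertices of $K$.
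\end{compactenum}
\end{lemma}

\begin{proof}
The non-zero paths of positive length in $A(H)$ are the paths $p_{hk}$ that run along a fan from $h$ to some $k>h$. The product $p_{hk}p_{lm}$ is $p_{hm}$ if $k=l$, and zero otherwise. This proves (2) and shows that $A(H)$ is finite dimensional. It is gentle by~\eqref{eq:rel}.

Conversely, let $\kk Q/I$ be gentle, and put $H=Q_0\times\{+,-\}$, with the involution changing the sign. For a vertex $v$, form the matrix with a row for each arrow $a$ ending at $v$ and a column for each arrow $b$ starting at $v$, whose entry is $0$ if $ab\in I$ and $1$ otherwise. It has size at most $2\times2$, and no row or column repeats an entry. Up to reordering, it is therefore a submatrix of the identity matrix indexed by $(v,+),(v,-)$. Let each arrow arrive at the index of its row and leave the index of its column. Then $I$ is generated by the relations~\eqref{eq:rel}, and the arrows arrange $H$ into disjoint chains and cycles. A cycle would give arbitrarily long non-zero paths, so there are only chains. These are the fans.
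\end{proof}

Let $A=A(H)$. A \emph{string} is a reduced walk in the quiver, in arrows and their formal inverses, which contains no relation and no inverse of a relation. By convention there are two mutually inverse trivial strings at each vertex, and a zero string. A \emph{band} is a string of positive length which is not a proper power and all of whose powers are strings.

Let $\Gamma=\Gamma(H)$ be the directed graph with vertex set $H$ which has, for each arrow $a$ leaving $h$ and arriving at $k$, a \emph{direct} edge $a\colon h\to k$ and an \emph{inverse} edge $a^{-1}\colon\bar k\to\bar h$. When they exist,
\[
\text{the edges into $h$ are }\alpha_h,\ \beta_{\bar h}^{-1},
\qquad
\text{the edges out of $h$ are }\beta_h,\ \alpha_{\bar h}^{-1}.
\]
By~\eqref{eq:rel}, the paths of length two through $h$ or $\bar h$ are exactly the strings of length two through $[h]$. Being a string is a condition on consecutive letters, so \emph{the non-zero strings are the paths in $\Gamma$}, the trivial strings being its vertices. Paths may repeat vertices and edges. Likewise, \emph{the powers of bands are the closed paths of positive length}. These have length at least two, as $\Gamma$ has no loops.

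\subsection{Irreducible morphisms}\label{sec:AR}

Let $w$ be a path in $\Gamma$ with vertices $h_1,\dots,h_n$. The \emph{string module} $M(w)$ has a basis $z_1,\dots,z_n$, with $z_i$ at the vertex $[h_i]$. If the $i$th letter is $a$ then $z_ia=z_{i+1}$, and if it is $a^{-1}$ then $z_{i+1}a=z_i$. All other products of a basis vector and an arrow vanish. We put $M(0)=0$.

If $\alpha_{h_1}\neq0$, let $w_\ell=u\alpha_{h_1}w$, where $u$ is the longest possible path of inverse edges (\emph{adding a hook}). If $\alpha_{h_1}=0$, obtain $w_\ell$ by deleting all the vertices of the longest direct initial subpath of $w$ (\emph{removing a cohook}); this gives $0$ if $w$ is direct. Let $\iota_\ell\colon M(w)\to M(w_\ell)$ be the inclusion or the projection, respectively. Define $w_r=((w^{-1})_\ell)^{-1}$ and $\iota_r$ symmetrically. The following result is due to Butler and Ringel~\cite{BR}. We prove it directly.

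\begin{proposition}\label{prop:AR}
The module $M(w)$ is indecomposable, and
\[
\iota=(\iota_\ell,\iota_r)\colon M(w)\longrightarrow M(w_\ell)\oplus M(w_r)
\]
is minimal left almost split. If $w_\ell\ne0$, its cokernel is $M((w_\ell)_r)$, and symmetrically if $w_r\neq0$.
\end{proposition}

\begin{lemma}\label{lem:end}
The diagonal entries of an endomorphism $f$ of $M(w)$ have a common value $\lambda$, and $f-\lambda$ is nilpotent.
\end{lemma}

\begin{proof}
Grade $M(w)$ by the free group on the arrows, the degree of $z_i$ being the product of the first $i-1$ letters of $w$. These degrees are distinct, because $w$ is reduced. An arrow $a$ takes degree $d$ to $da$. Hence $f$ is a sum of endomorphisms $f_g$, where $f_g$ takes each degree $d$ to $gd$. An endomorphism of degree $1$ is diagonal, and so is a scalar, since consecutive basis vectors are linked by an arrow. Put $\lambda=f_1$.

For $g\ne1$ the map $f_g$ is nilpotent, as $g$ has infinite order. If a product of $n$ such maps were non-zero on a basis vector, it would pass through some line $\kk z_j$ twice. The factors in between would have a non-zero product of degree $1$, which is invertible. This is impossible, so $(f-\lambda)^n=0$.
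\end{proof}

For a module $N$, let $N_i$ be its vector space at $[h_i]$, and put
\[
L(N)=N\alpha_{h_1}\subseteq N_1,\qquad R(N)=N\alpha_{\bar h_n}\subseteq N_n.
\]
The arrow of the $i$th letter of $w$ gives a map $N_i\to N_{i+1}$ if the letter is direct, and $N_{i+1}\to N_i$ if it is inverse. Call a sequence of vectors $m_i\in N_i$ \emph{compatible} if these maps take its terms to one another. Define compatible sequences of linear forms $\varphi_i$ on $N_i$ in the same way, using the transposed maps. We extend $\varphi_i$ by zero at the other vertices.

\begin{lemma}\label{lem:maps}
\begin{compactenum}[(a)]
\item The assignment $z_i\mapsto m_i$ is a morphism $M(w)\to N$ if and only if $(m_i)$ is compatible and $m_1\beta_{\bar h_1}=0=m_n\beta_{h_n}$.
\item If $(\varphi_i)$ is compatible, $\varphi_1$ vanishes on $L(N)$ and $\varphi_n$ vanishes on $R(N)$, then $m\mapsto\sum_i\varphi_i(m)z_i$ is a morphism $N\to M(w)$.
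\item The module $M(w_\ell)$ is obtained from $M(w)$ by adjoining a generator $z$ at the source of $\alpha_{h_1}$ and the relation $z\alpha_{h_1}=z_1$, where $z=0$ if $\alpha_{h_1}=0$. Hence $f\colon M(w)\to N$ factors through $\iota_\ell$ if and only if $f(z_1)\in L(N)$. Symmetrically, it factors through $\iota_r$ if and only if $f(z_n)\in R(N)$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Besides compatibility, a morphism requires $m_i\beta_{h_i}=0$ whenever $\beta_{h_i}$ is not the $i$th letter, and the same conditions for $w^{-1}$. If $i<n$, that letter is then $\alpha_{\bar h_i}^{-1}$. So $m_i=m_{i+1}\alpha_{\bar h_i}$, and the condition holds by~\eqref{eq:rel}.

(b) Here we need $\varphi_i(N\alpha_{\bar h_i})=0$ whenever $\alpha_{\bar h_i}^{-1}$ is not the $i$th letter, and the same for $w^{-1}$. If $i<n$, then $\varphi_i(m)=\varphi_{i+1}(m\beta_{h_i})$, and~\eqref{eq:rel} applies again.

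(c) The submodule $z_1A$ is spanned by the basis vectors on the longest direct initial subpath of $w$. This settles the case $\alpha_{h_1}=0$. Otherwise write $\alpha_{h_1}=\beta_k$. The projective module generated by $z$ has a basis consisting of $z$ and its products with the non-zero paths beginning with $\beta_k$ or $\beta_{\bar k}$. The relation identifies the products of the first kind with elements of $z_1A$. It imposes nothing further, because $z_1\beta_{\bar h_1}=0$. The remaining vectors are the basis vectors along $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AR}]
String modules have local endomorphism rings by Lemma~\ref{lem:end}, so they are indecomposable.

Let $f\colon M(w)\to N$ be a morphism and put $m_i=f(z_i)$. Let $R_i\subseteq N_i$ be the space of first terms of compatible sequences $(r_i,\dots,r_n)$ with $r_n\in R(N)$.

Suppose that $m_1\in L(N)+R_1$. Then $(m_i)=(l_i)+(r_i)$ for compatible sequences with $l_1\in L(N)$ and $r_n\in R(N)$. By~\eqref{eq:rel}, $(l_i)$ satisfies the first end condition of Lemma~\ref{lem:maps}(a) and $(r_i)$ the second. Their sum satisfies both, so each of them does. They are therefore morphisms, and $f$ factors through $\iota$ by Lemma~\ref{lem:maps}(c).

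Suppose that $m_1\notin L(N)+R_1$. Choose a form $\varphi_1$ vanishing on this subspace, with $\varphi_1(m_1)=1$. We extend it to a compatible sequence with $\varphi_i(R_i)=0$. If the $i$th letter is $a$, then $R_i$ is the preimage of $R_{i+1}$, so $a$ embeds $N_i/R_i$ in $N_{i+1}/R_{i+1}$ and we extend $\varphi_i$ along this embedding. If it is $a^{-1}$, then $R_i=R_{i+1}a$ and we put $\varphi_{i+1}(m)=\varphi_i(ma)$. Lemma~\ref{lem:maps}(b) gives $g\colon N\to M(w)$ such that $gf$ has first diagonal entry $1$. By Lemma~\ref{lem:end}, $gf$ is invertible, so $f$ is a split monomorphism.

Next, $z_1$ has coefficient zero in every element of $L(M(w))$, because no edge $\alpha_{h_1}^{-1}$ starts at $h_1$. By Lemma~\ref{lem:end}, an endomorphism factoring through $\iota_\ell$ thus has zero diagonal. The same holds for $\iota_r$, so the identity does not factor through $\iota$. Hence $\iota$ is left almost split.

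If $w_r\neq0$, it starts at $h_1$, and $\iota_r(z_1)$ is the first basis vector of $M(w_r)$. By the same observation, $\iota_r$ does not factor through $\iota_\ell$. The symmetric statement holds if $w_\ell\neq0$. If $\iota$ were not left minimal, it would be annihilated by a split epimorphism $(\pi_\ell,\pi_r)$ onto an indecomposable module. As endomorphism rings are local, one component, say $\pi_r$, would be invertible. Then $\iota_r=-\pi_r^{-1}\pi_\ell\iota_\ell$, a contradiction.

Finally, the cokernel of $\iota$ is isomorphic to the pushout of $\iota_\ell$ and $\iota_r$, which is obtained by applying the construction of Lemma~\ref{lem:maps}(c) at both ends. If $w_\ell\ne0$, it ends at $h_n$, and $\iota_\ell(z_n)$ is the last basis vector of $M(w_\ell)$. So the pushout is $M((w_\ell)_r)$.
\end{proof}

\section{Tiling algebras as gentle algebras}\label{sec:tiling}

Let $\sS$ be a compact connected oriented surface with non-empty boundary, and $M\subset\partial\sS$ a finite set of marked points. Boundary components without marked points are allowed. An \emph{arc} is a curve with endpoints in $M$, up to homotopy fixing the endpoints. A \emph{partial triangulation} $\sP$ is a finite set of distinct unoriented arcs which meet themselves, each other and $\partial\sS$ only at their endpoints, none being homotopic to a point or to a boundary segment between consecutive marked points. The triple $(\sS,M,\sP)$ is a \emph{tiling}, and the pieces into which $\sP$ cuts $\sS$ are its \emph{tiles}.

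\begin{definition}
Let $H_\sP$ be the set of arcs of $\sP$ with a choice of orientation, the involution being reversal. The oriented arcs starting at a marked point, in clockwise order, form a fan. The \emph{tiling algebra} is $A_\sP=A(H_\sP)$.
\end{definition}

This is the algebra of~\cite[Definition 2.1]{BCS}. The relations listed there are the paths which arrive at one end of an arc and leave from the other.

\begin{theorem}\label{thm:tiling}
The tiling algebras are exactly the gentle algebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fans}(1), it suffices to realise a finite fan system $H$ as $H_\sP$. Go clockwise around the boundary of a disc, taking the fans one after another. For a fan $F=\{h_1<\dots<h_k\}$, place a marked point $p_F$ and then disjoint closed intervals $J_{h_1},\dots,J_{h_k}$. Join $p_F$ to their midpoints by straight segments. No two segments cross, and those at $p_F$ occur clockwise in the order of $F$.

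Glue each $J_h$ to $J_{\bar h}$, matching midpoints, so as to obtain an oriented surface. The segments join up to form one arc for each pair $[h]$. This arc crosses $J_h=J_{\bar h}$ once and misses the other intervals. Crossing numbers modulo $2$ are homotopy invariants, so the arcs are distinct and none is contractible. Finally, add a marked point just before and just after each $p_F$. Now no boundary segment has the same endpoints as one of the arcs. The arcs therefore form a partial triangulation with fan system $H$.
\end{proof}

If every boundary component is marked, $(\sS,M)$ has a generalised cluster category $\mathcal C$~\cite{Amiot}. We use two published facts about it.
\begin{compactitem}
\item The basic cluster-tilting objects of $\mathcal C$ correspond to the triangulations $\sT$, and their indecomposable summands to the arcs of $\sT$~\cite{BZ}.
\item The endomorphism algebra of such an object is the Jacobian algebra of $\sT$~\cite{Amiot}. This has an arrow for each corner between two arcs in a triangle, and its relations are the products of two arrows from the same triangle~\cite{ABCP,LF}.
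\end{compactitem}
The Jacobian algebra is thus $A_\sT$, since $\alpha_h$ and $\beta_{\bar h}$ are the corners at the two ends of one side of a triangle. A \emph{partial cluster-tilting object} is a direct summand of a basic cluster-tilting object.

\begin{proposition}\label{prop:cluster}
The endomorphism algebras of partial cluster-tilting objects in the categories $\mathcal C$ are exactly the tiling algebras.
\end{proposition}

\begin{proof}
The summand given by $\sP\subseteq\sT$ has endomorphism algebra $eA_\sT e$, where $e$ is the idempotent of $\sP$. This is $A_\sP$ by Lemma~\ref{lem:fans}(2). Every tiling algebra arises in this way: marking a point on each unmarked boundary component does not change $H_\sP$, and $\sP$ then extends to a triangulation~\cite[Section 2]{FST}.
\end{proof}

\section{The geometric model via the universal cover}\label{sec:model}

Fix any tiling $(\sS,M,\sP)$ with $\sP\neq\emptyset$, and put $\Gamma=\Gamma(H_\sP)$.

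\subsection{Permissible curves and their lifts}

Arcs and closed curves are now oriented and may cross themselves. Closed curves are taken up to free homotopy. A representative is \emph{minimal} if it is transverse to $\sP$ with the fewest possible crossings, endpoints not being counted. An arc without crossings is \emph{trivial}, and is assigned the zero string.

\begin{definition}\label{def:perm}
\begin{compactenum}
\item An arc or closed curve is \emph{permissible} if, in a minimal representative, each segment between consecutive crossings cuts off a corner. That is, the segment is homotopic to a path which follows the first crossed arc to a marked point and leaves along the second.
\item Two non-trivial permissible arcs are \emph{equivalent} if they have minimal representatives which agree from just before the first crossing to just after the last.
\item Let $\gamma$ be a non-trivial permissible arc, leaving its first tile through the side $c$. Replace its first segment by one which follows the border of that tile anticlockwise, along the whole side preceding $c$ and then along $c$ to the crossing. Do the same at the other end, using the reversed arc. The result $\gamma_{s,t}$ depends only on the equivalence class $[\gamma]$.
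\end{compactenum}
\end{definition}

Remark~\ref{rem:compare} compares this with the wording of~\cite{BCS}.

Let $\wS$ be the universal cover of $\sS$ and $G$ its deck group, which is free. We call the lifts of the arcs of $\sP$ \emph{chords}, and speak of marked points and tiles in $\wS$ as in $\sS$. Let $x^+$ be the marked point following $x$ when $\partial\wS$ is traversed with the surface on the left. Thus the boundary segment from $x$ to $x^+$ comes clockwise after all the chords at $x$.

A curve in $\wS$ is determined up to homotopy by its endpoints, so an arc in $\sS$ is a $G$-orbit of pairs $(x,y)$ of marked points. No element of $G$ exchanges two points, as $G$ is torsion-free and acts freely. The definition of a partial triangulation therefore gives:
\begin{equation}\label{eq:ends}
\parbox{0.8\textwidth}{\emph{The two endpoints of a chord are distinct, and are joined by no other chord and by no boundary segment.}}
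\end{equation}

Write $(p,q)$ for the chord oriented from $p$ to $q$. The oriented chords form a fan system, with graph $\wG$. The group $G$ acts freely on it with quotient $H_\sP$, and each fan maps bijectively to a fan. Hence \emph{$\wG\to\Gamma$ is a covering with group $G$}.

Each chord separates $\wS$. So the dual graph $\mcD$, whose vertices are the tiles of $\wS$ and whose edges are the chords, is a tree. We regard $(p,q)$ as the oriented edge of $\mcD$ which crosses the chord with $p$ on the right. The tiles having a given marked point $x$ as a vertex form a segment $\mcD_x$ of this tree, whose edges are the chords at $x$. A path in $\mcD$ is \emph{reduced} if it does not backtrack.

\begin{lemma}\label{lem:tree}
\begin{compactenum}
\item Oriented chords $c_1,\dots,c_n$ are the successive vertices of a path in $\wG$ if and only if they are the successive edges of a reduced path in $\mcD$ and consecutive ones share an endpoint. A step is direct if the shared endpoint is on the right, and inverse if it is on the left.
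\item All minimal curves from $x$ to $y$ cross the same sequence $C(x,y)$ of oriented chords, and it is a reduced path in $\mcD$. A reduced path $c_1,\dots,c_n$ with $n\geq1$ equals $C(x,y)$ if and only if $x$ is a vertex of its first tile not on $c_1$, and $y$ is a vertex of its last tile not on $c_n$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) Two chords at $p$ are adjacent edges of $\mcD$ exactly when they are adjacent in $\mcD_p$, that is, consecutive in the fan at $p$. Call them $h<k$, oriented away from $p$. Crossing both with $p$ on the right means turning clockwise about $p$, and reads $h,k$. Crossing both with $p$ on the left reads $\bar k,\bar h$. These are the edges of $\wG$.

(2) The crossing sequences of curves from $x$ to $y$ are exactly the walks from $\mcD_x$ to $\mcD_y$, and all these curves are homotopic. If the two subtrees meet, the shortest such walk is empty. Otherwise it is the unique reduced path from $\mcD_x$ to $\mcD_y$ whose first edge is not in $\mcD_x$ and whose last edge is not in $\mcD_y$. A non-empty path of this kind exists only when the subtrees are disjoint.
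\end{proof}

A segment cuts off a corner exactly when its lift joins two chords with a common endpoint. By Lemma~\ref{lem:tree}, a non-trivial arc $\gamma$ with lift $(x,y)$ is therefore permissible if and only if $C(x,y)$ is a path in $\wG$. The image of this path in $\Gamma$ is a string $w(\gamma)$, and we put $M(\gamma)=M(w(\gamma))$. The dimension vector of $M(\gamma)$ counts the crossings of $\gamma$ with each arc of $\sP$.

\begin{theorem}\label{thm:strings}
The map $\gamma\mapsto w(\gamma)$ induces a bijection from the equivalence classes of non-trivial permissible arcs to the non-zero strings of $A_\sP$. Moreover $\gamma_{s,t}\in[\gamma]$.
\end{theorem}

\begin{proof}
A path in $\Gamma$ has a lift to $\wG$, unique up to $G$. So two arcs have the same string exactly when they have lifts with the same crossing sequence. As $\wS$ is simply connected, this says that they are equivalent.

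Let $c_1,\dots,c_n$ be a lift of a string $w$, with $c_1=(p,q)$. The first tile of this path has one side at $p$ besides $c_1$. Let $x$ be the other endpoint of that side. By~\eqref{eq:ends}, $x$ is not on $c_1$. Define $y$ in the same way from the reversed path. By Lemma~\ref{lem:tree}(2), $C(x,y)=(c_1,\dots,c_n)$, so $(x,y)$ gives a permissible arc with string $w$. If $w=w(\gamma)$, this arc is $\gamma_{s,t}$ by construction.
\end{proof}

\begin{proposition}\label{prop:bands}
For $n\geq2$, the homotopy classes of permissible closed curves with $n$ crossings correspond bijectively to the powers of bands having total length $n$, up to cyclic permutation.
\end{proposition}

\begin{proof}
A closed curve with $n$ crossings lifts to a walk $(c_i)_{i\in\mathbb Z}$ in $\mcD$ with $c_{i+n}=gc_i$, where the conjugacy class of $g\in G$ is the homotopy class of the curve. Every such walk comes from a curve. If the walk backtracks, two crossings can be removed. If it is reduced, it is a line which $g$ translates by $n$, and $g$ moves a vertex at distance $d$ from this line by $n+2d$. In that case the curve is minimal, and the line and its direction are determined by $g$.

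By Lemma~\ref{lem:tree}(1), the classes in question thus correspond to the paths $(c_i)_{i\in\mathbb Z}$ in $\wG$ satisfying $c_{i+n}=gc_i$ for some $g$, up to the action of $G$ and shifts of the index. These are exactly the lifts of the closed paths of length $n$ in $\Gamma$, up to cyclic permutation.
\end{proof}

\subsection{Pivot moves and Auslander--Reiten sequences}

\begin{definition}\label{def:pivot}
Let $\gamma$ be a non-trivial permissible arc and $(x,y)$ a lift of $\gamma_{s,t}$. The two \emph{pivot elementary moves} take $[\gamma]$ to the classes of the arcs $f_t\gamma$ and $f_s\gamma$ with lifts $(x^+,y)$ and $(x,y^+)$. We write $f_sf_t\gamma$ for the arc with lift $(x^+,y^+)$.
\end{definition}

\begin{theorem}\label{thm:pivots}
The arcs $f_t\gamma$, $f_s\gamma$ and $f_sf_t\gamma$ occurring below are permissible, and:
\begin{compactenum}
\item there is a minimal left almost split morphism $M(\gamma)\to M(f_t\gamma)\oplus M(f_s\gamma)$, so the moves of $[\gamma]$ with non-trivial result correspond bijectively to the arrows leaving $M(\gamma)$ in the Auslander--Reiten quiver;
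\item if $M(\gamma)$ is not injective, the Auslander--Reiten sequence starting at it is
\[
0\to M(\gamma)\to M(f_t\gamma)\oplus M(f_s\gamma)\to M(f_sf_t\gamma)\to0.
\]
\end{compactenum}
\end{theorem}

\begin{proof}
Let $w=w(\gamma)$ start at $h_1$, and let $C(x,y)=(c_1,\dots,c_n)$ with $c_1=(p,q)$. The side joining $p$ to $x$ comes just before $c_1$ in the clockwise order at $p$. We claim that $C(x^+,y)$ is a lift of $w_\ell$, ending with $c_n$ unless it is empty.

Suppose that $\alpha_{h_1}\ne0$. Then $(p,x)$ is a chord, and the edge $(p,x)\to c_1$ lifts $\alpha_{h_1}$. Let $(x,p),(x,p_1),\dots,(x,p_k)$ be the part of the fan at $x$ from $(x,p)$ onwards, where $k\geq0$. The path
\[
(p_k,x)\to\dots\to(p_1,x)\to(p,x)\to c_1\to\dots\to c_n
\]
lifts $u\alpha_{h_1}w=w_\ell$. It starts in the tile following the last chord at $x$. This tile has $x^+$ as a vertex, and $x^+$ is not on that chord by~\eqref{eq:ends}. By Lemma~\ref{lem:tree}(2), the path is $C(x^+,y)$.

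Suppose that $\alpha_{h_1}=0$. Then the side joining $p$ to $x$ is a boundary segment, and $x^+=p$. Let $c_1,\dots,c_j$ be the longest direct initial subpath. All these chords start at $p$, so $p$ is a vertex of the tile following $c_j$. If $j=n$, then so is $y$, and $C(p,y)$ is empty. Otherwise $c_{j+1}$ shares its left endpoint with $c_j$, so it does not contain $p$, by~\eqref{eq:ends}. Then $C(p,y)=(c_{j+1},\dots,c_n)$ by Lemma~\ref{lem:tree}(2). This proves the claim.

The claim used the special choice of $x$ but not that of $y$. Reversing the arc gives $w(f_s\gamma)=w_r$. If $w_\ell\ne0$, the reversed claim also applies to $(x^+,y)$, because the choice of $y$ depends only on $c_n$. It gives $w(f_sf_t\gamma)=(w_\ell)_r$. The case $w_r\neq0$ is symmetric.

The theorem now follows from Proposition~\ref{prop:AR} and two general facts~\cite[Chapters V and VII]{ARS}. The indecomposable summands of the target of a minimal left almost split morphism give the arrows leaving its source. If the source is not injective, the morphism begins an Auslander--Reiten sequence; in particular $w_\ell$ or $w_r$ is then non-zero.
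\end{proof}

\begin{remark}\label{rem:compare}
In~\cite[Section 3]{BCS}, each tile is a polygon, or a monogon or digon surrounding one unmarked boundary component. For such tilings our classes and moves are the ones defined there.

Indeed, equivalence is generated there by two operations which keep the first crossing: sliding an endpoint along the sides of its tile, and changing an end segment inside a monogon or digon. Together they replace an end segment by any other allowed one, as in Definition~\ref{def:perm}(2). The representative used for a move is specified there tile by tile. In a polygon it starts at the last possible vertex in anticlockwise order, in a monogon it winds once anticlockwise, and in a digon it has winding number zero and keeps the hole on its left. Definition~\ref{def:perm}(3) gives exactly these three segments.

Finally, end segments in~\cite{BCS} may wind at most once around a hole. The arc $\gamma_{s,t}$ satisfies this condition, and every arc of $[\gamma]$ satisfying it is taken to $\gamma_{s,t}$ by changing first one end segment and then the other. So the condition does not alter the set of classes.
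\end{remark}

\subsection{Example}

Take an annulus with two marked points $p,m$ on one boundary component and none on the other, and let $\sP$ consist of the loop at $p$ around the hole. Then $A_\sP=\kk[a]/(a^2)$. The cover is a strip with marked points $p_i,m_i$ $(i\in\mathbb Z)$ on one side, where $p_i^+=m_i$ and $m_i^+=p_{i+1}$. The chords join $p_i$ to $p_{i+1}$, and the monogon around the hole lifts to a tile with infinitely many sides.

For the trivial string lifting to $(p_1,p_0)$, the proof of Theorem~\ref{thm:strings} gives $(x,y)=(m_0,p_{-1})$. The curve from $x^+=p_1$ to $y$ crosses no chord, the curve from $x$ to $y^+=m_{-1}$ crosses two, and the curve from $x^+$ to $y^+$ crosses one. Theorem~\ref{thm:pivots} yields the sequence $0\to\kk\to A_\sP\to\kk\to0$.

\begin{thebibliography}{99}

\bibitem{Amiot} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

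\bibitem{ABCP} I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin and P.-G.~Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory \textbf{4} (2010), 201--229.

\bibitem{AS} I.~Assem and A.~Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde{\mathbb A}_n$}, Math. Z. \textbf{195} (1987), 269--290.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BCS} K.~Baur and R.~Coelho Sim\~oes, \emph{A geometric model for the module category of a gentle algebra}, Int. Math. Res. Not. IMRN 2021, no.~15, 11357--11392. Definitions and numbering refer to arXiv:1803.05802 (March 2018).

\bibitem{BCS2} K.~Baur and R.~Coelho Sim\~oes, \emph{A geometric model for the module category of a string algebra}, arXiv:2403.07810.

\bibitem{BM} K.~Baur and R.~J.~Marsh, \emph{A geometric model of tube categories}, J. Algebra \textbf{362} (2012), 178--191.

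\bibitem{BZ} T.~Br\"ustle and J.~Zhang, \emph{On the cluster category of a marked surface without punctures}, Algebra Number Theory \textbf{5} (2011), 529--566.

\bibitem{BD} I.~Burban and Yu.~Drozd, \emph{On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems}, arXiv:1706.08358.

\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{CCS} P.~Caldero, F.~Chapoton and R.~Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1347--1364.

\bibitem{Chang} W.~Chang, \emph{Geometric models for the algebraic hearts in the derived category of a gentle algebra}, arXiv:2305.03998.

\bibitem{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

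\bibitem{Gabriel} P.~Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. \textbf{903}, Springer, 1981, 68--105.

\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{HZZ} P.~He, Y.~Zhou and B.~Zhu, \emph{A geometric model for the module category of a skew-gentle algebra}, arXiv:2004.11136.

\bibitem{HWY} H.~Hu, X.-C.~Wang and Y.~Ye, \emph{Marked combinatorial maps and locally gentle algebras}, arXiv:2612.38787.

\bibitem{LF} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. \textbf{98} (2009), 797--839.

\bibitem{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{PPP} Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Non-kissing and non-crossing complexes for locally gentle algebras}, arXiv:1807.04730.

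\bibitem{Rees} S.~Rees, \emph{The automata that define representations of monomial algebras}, Algebr. Represent. Theory \textbf{11} (2008), 207--214.

\bibitem{Ringel} C.~M.~Ringel, \emph{The indecomposable representations of the dihedral 2-groups}, Math. Ann. \textbf{214} (1975), 19--34.

\bibitem{Schroll} S.~Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra \textbf{444} (2015), 183--200.

\bibitem{Survey} S.~Schroll, \emph{On geometric models in representation theory}, arXiv:2601.14396.

\end{thebibliography}

\end{document}
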